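\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\MB}{{\sc Maximum Box}}
\newcommand{\BB}[1]{{\sc Maximum $#1$-Bag Box}}

\begin{document}
\title{Finding the best empty box by bucketing its faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ red and blue points in $\RR^d$, the \MB{} problem asks for an axis-parallel box that contains no red point and as many blue points as possible.
Since 2010 the best known running time in fixed dimension $d\ge 3$ has been $\Ot(n^d)$.

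We give a deterministic algorithm running in time $\Ot(n^{3d/4})$, which is an improvement for every $d\ge3$.
It also solves the multiple-instance version, where the blue points form weighted bags of bounded size and the box should hit bags of maximum total weight.
For this version the exponent $3d/4$ is optimal among combinatorial algorithms in every even dimension $d\ge 4$, already for bags of size two, unless the combinatorial $k$-clique hypothesis fails.

Under the same hypothesis, no such speed-up exists for the related problem of computing the star discrepancy.
We show that it needs time $n^{d/2-o(1)}$, so the $O(n^{d/2+1})$-time algorithm from 1996 has the optimal coefficient of $d$.
\end{abstract}

\section{Introduction}

In the \MB{} problem we are given $n$ points in $\RR^d$, each coloured red or blue.
We look for a closed axis-parallel box that avoids all red points and contains the largest number of blue points.
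The problem was introduced by Eckstein, Hammer, Liu, Nediak and Simeone~\cite{eckstein} in data analysis, where such a box is a rule that explains many positive examples and no negative one.

A more general task comes from multiple-instance learning, introduced for boxes by Dietterich, Lathrop and Lozano-P\'erez~\cite{dietterich}.
There a positive example is a \emph{bag} of points, and it is explained as soon as one of its points lies in the box.
In \BB{b} the blue points are partitioned into bags of size at most $b$, each with a positive weight.
The goal is a box without red points that hits bags of maximum total weight.
The case $b=1$ is weighted \MB.

Eckstein et al.\ solved \MB{} in time $O(n^{2d+1})$, and in 2010 Backer and Keil~\cite{backer} improved this to $\Ot(n^d)$.
Giannopoulos, Knauer, Wahlstr\"om and Werner~\cite{gkww} showed that the problem is $W[1]$-hard with respect to $d$, so the exponent is expected to grow with the dimension.
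Gorbachev and K\"unnemann~\cite{gk} raise the challenge of finding the optimal exponents for box problems of this kind.

Two neighbouring problems suggest opposite answers.
If red points merely carry negative weights, we get the maximum-weight box problem.
It is solvable in time $O(n^d)$~\cite{barbay}, and Backurs, Dikkala and Tzamos~\cite{bdt} showed that a smaller exponent would give faster algorithms for weighted clique.
If instead we maximize the \emph{volume} of a box without red points, then the exponent $d$ can be beaten.
Answering a question of Dumitrescu and Jiang~\cite{dj}, Chan~\cite{chan21} achieved time $\Ot(n^{(5d+2)/6})$.
His algorithm exploits the product form of the volume, which a count of points does not have.
To our knowledge, no exponent below $d$ has been obtained for \MB{} in any dimension $d\ge3$.

\heading{Our Results}
We show that \BB{b} can be solved in time $\Ot(n^{3d/4})$ for all fixed $d\ge 2$ and $b$ (Theorem~\ref{thm:main}).
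Table~\ref{tab} lists the bounds in small dimensions.

We also show that $3d/4$ is the right exponent.
For even $d\ge4$, an $O(n^{3d/4-\epsilon})$-time algorithm for \BB{2} would detect a clique of size $k=3d/2$ in an $N$-vertex graph in time $O(N^{k-2\epsilon})$ (Theorem~\ref{thm:lower}).
The \emph{combinatorial $k$-clique hypothesis} says that this is impossible without algebraic methods such as fast matrix multiplication.
The same hypothesis gives the tight bound for Klee's measure problem~\cite{chan10}.
For $b=1$ our bounds do not meet: we prove a lower bound of only $d/2$ on the exponent of the weighted problem.

Finally, we consider the \emph{star discrepancy}, where no point is forbidden and the number of points in a box is compared with its volume.
The algorithm of Dobkin, Eppstein and Mitchell~\cite{dem} runs in time $O(n^{d/2+1})$, while the known reduction from clique~\cite{gkww} gives only $n^{d/4-o(1)}$.
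We raise the lower bound to $n^{d/2-o(1)}$, even for approximation within a small constant factor (Theorem~\ref{thm:star}).

\begin{table}
\centering
\begin{tabular}{l|c|c|c|c|c|c}
$d$ & 3 & 4 & 5 & 6 & 7 & 8\\
\midrule
previous algorithm~\cite{backer} & $n^3$ & $n^4$ & $n^5$ & $n^6$ & $n^7$ & $n^8$\\
our algorithm & $n^{2.25}$ & $n^{3}$ & $n^{3.75}$ & $n^{4.5}$ & $n^{5.25}$ & $n^{6}$
\end{tabular}
\caption{\label{tab}Running times for \MB, up to polylogarithmic factors.}
\end{table}

\heading{Our Approach}
We borrow the strategy that Cygan, Kowalik and Soca{\l}a~\cite{cks} used for finding $k$-opt moves in the traveling salesman problem.
They fix the combinatorial pattern of a solution, assign its unknown positions to buckets, and record the remaining interactions in a \emph{dependence graph}.
Their running time comes from a trade-off: either the dependence graph is easy to decompose, or there are few bucket assignments.

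Our unknown positions are the $2d$ faces of the box.
With $O(\sqrt n)$ buckets per face, chosen as in the partition of Overmars and Yap~\cite{oy}, the dependence graph loses all its edges.
However, there are $n^d$ bucket assignments, which is the old bound.

To do better, we use that every face of a maximal box is stopped by a red point, and that a \emph{core} of at most $d$ of these points determines the others.
We first guess a \emph{sketch}, which tells us just enough to compare the core points with each other.
If few cores agree with the sketch, we enumerate them.
Otherwise we use buckets.
The sketch confines small groups of faces to known monotone surfaces, which meet few buckets, and we keep the edges of the dependence graph inside these groups.
The second case is the more expensive one, but only few sketches can agree with many cores.
In contrast to~\cite{cks}, our final dependence graphs have components of size at most three, so their tree decompositions are trivial.

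\section{Preliminaries}

The numbers $d\ge 2$ and $b$ are constants, and $\Ot$ hides factors polylogarithmic in $n$.
Additions and comparisons of input numbers take unit time.
We put $D=2d$ and $[m]=\{1,\ldots,m\}$.
For a condition $\phi$, the number $[\phi]$ is $1$ if $\phi$ holds and $0$ otherwise.
We write $q\le x$, and say that $x$ \emph{dominates} $q$, when $q_i\le x_i$ for all $i$.
The restriction of $x$ to a set $G$ of coordinates is $x_G$.

\subsection{Corners and objects}

Map every input point $p$ to $(-p_1,p_1,\ldots,-p_d,p_d)\in\RR^D$.
The box $[-x_1,x_2]\times\cdots\times[-x_{D-1},x_D]$ contains $p$ exactly when $x$ dominates the image of $p$.
For each $j\in[D]$ add a red \emph{sentinel}, with $+\infty$ in coordinate $j$ and $-\infty$ elsewhere, and let $n$ count the sentinels too.
In every coordinate, replace the values by distinct ranks from $[n]$, placing red points before blue ones in case of a tie.

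A \emph{corner} is a vector $x\in\{0,\ldots,n\}^D$.
It is \emph{free} if it dominates no red point.
Its \emph{value} $f(x)$ is the total weight of the bags in which it dominates some point.

A box without red points gives a free corner of the same value.
Conversely, let $x$ be a free corner of positive value, and take the bounding box of the blue points it dominates.
Suppose a red point lies in this box.
By the tie-breaking rule, in each of the $D$ coordinates its rank is smaller than that of some dominated blue point.
Then $x$ dominates it, a contradiction.

Hence it suffices to find a free corner of maximum value, and we may assume that this value is positive.
Since $f$ is nondecreasing, some optimal corner is maximal among the free corners.
\emph{We fix such a corner $x^*$ until the end of Section~\ref{sec:alg}.}

For every bag of weight $w$ and every nonempty subset $A$ of it, create a \emph{term}: the coordinatewise maximum of $A$, with weight $(-1)^{|A|+1}w$.
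By inclusion--exclusion, $f(x)$ is the total weight of the terms dominated by $x$.
Terms and red points are together called \emph{objects}.
There are $O(n)$ objects, and every number in $[n]$ is the $i$-th coordinate of only $O(1)$ of them.

\subsection{Blockers and the core}

The corner $x^*$ dominates a blue point but no sentinel, so $x^*_j<n$ for all $j$.
By maximality, for every $j\in[D]$ there is a red point $r^j$, the \emph{$j$-th blocker}, such that
\[ r^j_j=x^*_j+1\qquad\text{and}\qquad r^j_i\le x^*_i\quad\text{for all } i\ne j. \]
The blockers are distinct points.

\begin{lemma}\label{lem:shoot}
Suppose that $r^j_i\le \ell_i\le x^*_i$ for all $i\ne j$.
Among the red points $r$ with $r_i\le\ell_i$ for all $i\neq j$, the blocker $r^j$ has the smallest $j$-th coordinate.
\end{lemma}

\begin{proof}
The blocker is one of these points.
Each of them satisfies $r_j\ge x^*_j+1$, because $x^*$ is free.
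\end{proof}

Let $C\subseteq[D]$ be nonempty.
We say that $j\in C$ \emph{owns} coordinate $i$ if $r^j_i=\max_{h\in C}r^h_i$.
Every coordinate has exactly one owner, and every $j\in C$ owns $j$.

Start with $C=[D]$.
As long as some $j\in C$ owns only $j$, delete it from $C$ and recompute the owners.
The final set $C$ is the \emph{core}.
Each of its elements owns at least two coordinates, so $1\le|C|\le D/2$.
The next lemma is a constructive form of the known $O(n^{\lfloor D/2\rfloor})$ bound on the complexity of a union of orthants~\cite{bsty}.

\begin{lemma}\label{lem:core}
Given the order of deletions and the blockers $r^j$ for $j$ in the core, one can compute $x^*$ with at most $D$ orthogonal range minimum queries on the red points.
\end{lemma}

\begin{proof}
We undo the deletions one at a time.
Suppose that deleting $j$ left the set $C'$, whose blockers we know.
For $i\ne j$ put $\ell_i=\max_{h\in C'}r^h_i-[i\in C']$.
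If $i\in C'$, then $\ell_i=x^*_i\ge r^j_i$.
If $i\notin C'$, then $\ell_i\le x^*_i$, and $r^j_i<\ell_i$ because $j$ did not own $i$.
So Lemma~\ref{lem:shoot} yields $r^j$ with one query.
When all blockers are known, $x^*_j=r^j_j-1$ for every $j$.
\end{proof}

\subsection{Known tools}

We use three standard results, all in fixed dimension.

\begin{proposition}[range trees, see~\cite{book}]\label{prop:range}
After $\Ot(n)$ preprocessing of $O(n)$ weighted points, one can find in time $\Ot(1)$ the number of points in a query box, their total weight, and the one that is smallest in a given coordinate.
The points can be listed in time $\Ot(1)$ each.
\end{proposition}

In particular, we can test whether a corner is free, and compute its value, in time $\Ot(1)$.

\begin{proposition}[see~\cite{bsty}]\label{prop:3d}
Let $Q$ be a box of the integer grid in dimension at most three, and let $S$ be a set of $m\ge1$ grid points.
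The set of points of $Q$ that dominate no point of $S$ has $O(m)$ maximal elements, and they can be listed in time $\Ot(m)$.
\end{proposition}

\begin{proposition}[weighted depth, see~\cite{oy,chan13,barbay}]\label{prop:depth}
Given $O(n)$ boxes in $\{0,\ldots,n\}^c$, where $c\ge2$, with real weights of either sign, a grid point maximizing the total weight of the boxes containing it can be found in time $\Ot(n^{c/2})$.
\end{proposition}

\section{The algorithm}\label{sec:alg}

The algorithm produces candidate corners, discards those that are not free, and returns the best of the rest.
Thus we only need to ensure that some candidate is optimal.

If the core has one element, Lemma~\ref{lem:core} finds $x^*$ in time $\Ot(n)$ by trying all red points and all orders of deletions.
From now on we assume that the core has at least two elements.

\subsection{Basic setup}

A \emph{pattern} consists of
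\begin{itemize}
\item a set $C\subseteq[D]$ of size $k\ge2$ and an ordering of $[D]\setminus C$;
\item functions $o,s:[D]\to C$ with $o(i)\ne s(i)$ for all $i$, such that each \emph{group} $G_j=o^{-1}(j)$, $j\in C$, contains $j$ and has at least two elements;
\item integers $t_1,\ldots,t_D$ between $1$ and $\lceil\log_2(n+1)\rceil$.
\end{itemize}
There are $O(\log^Dn)$ patterns, and we try all of them.

Fix a pattern.
A \emph{dyadic interval} of size $2^t$ is a set $\{a2^t,\ldots,(a+1)2^t-1\}$ with an integer $a\ge0$.
For dyadic intervals $J_1,\ldots,J_D$ with $|J_i|=2^{t_i}$, and for $j\in C$, define the \emph{list}
\[ \Lambda_j=\{\,r\text{ red}\mid r_i\in J_i\text{ for every $i$ with } j\in\{o(i),s(i)\}\,\}. \]
We call $\sigma=(J_1,\ldots,J_D)$ a \emph{sketch} if all $k$ lists are nonempty.
We put $M(\sigma)=\prod_{j\in C}|\Lambda_j|$, and we denote by $L_i$ the last element of the lower half of $J_i$.

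The \emph{correct} pattern and sketch are those that describe $x^*$, in the following sense.
The set $C$ is the core and the ordering is the order of deletions.
The blockers $r^{o(i)}$ and $r^{s(i)}$ have the largest and the second largest $i$-th coordinate among the blockers of the core.
Finally, $J_i$ is the smallest dyadic interval containing these two coordinates.

\begin{lemma}\label{lem:correct}
For the correct sketch and every $j\in C$ we have $r^j\in\Lambda_j$, and $r^j_i\le L_i\le x^*_i$ for all $i\notin G_j$.
\end{lemma}

\begin{proof}
The first claim holds by the choice of the intervals.
By the minimality of $J_i$, the two coordinates defining it lie in different halves.
So for $j\ne o(i)$ we get $r^j_i\le r^{s(i)}_i\le L_i<r^{o(i)}_i\le x^*_i+1$.
\end{proof}

Every interval of a sketch restricts \emph{two} lists.
This is why sketches with long lists are rare.
The inequality below is a special case of Finner's inequality~\cite{finner}, familiar from size bounds for database joins~\cite{agm}.

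\begin{lemma}\label{lem:few}
For every pattern, $\sum_\sigma\sqrt{M(\sigma)}\le n^{k/2}$, where the sum is over all sketches.
The sketches and the numbers $M(\sigma)$ can be generated in time $\Ot(n^{k/2})$.
\end{lemma}

\begin{proof}
Define a partial sketch $\tau=(J_1,\ldots,J_h)$, its lists and $M(\tau)$ as above, using only the coordinates $i\le h$.
For $h=0$ we have $M(\tau)\le n^k$.

The possible choices of $J=J_{h+1}$ partition the list $A$ of $o(h+1)$ into parts $A_J$, and the list $B$ of $s(h+1)$ into parts $B_J$.
The other lists do not change.
By the Cauchy--Schwarz inequality,
\[ \sum_J\sqrt{|A_J|\,|B_J|}\le\sqrt{|A|\,|B|}. \]
So the sum of $\sqrt{M(\tau)}$ over the partial sketches of length $h$ does not increase with $h$, which proves the inequality.

Each list is the set of red points in a box.
To extend $\tau$, we scan the shorter of $A$ and $B$, and for each interval $J$ met in this way we compute $|A_J|$ and $|B_J|$ by Proposition~\ref{prop:range}.
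The shorter list has at most $\sqrt{M(\tau)}$ elements, so the total time is $\Ot(n^{k/2})$.
\end{proof}

We say that a procedure \emph{completes} a sketch if it produces candidates, one of which is an optimal free corner whenever the pattern and the sketch are correct.

\begin{lemma}\label{lem:enum}
A sketch $\sigma$ can be completed in time $\Ot(M(\sigma))$.
\end{lemma}

\begin{proof}
Run the procedure of Lemma~\ref{lem:core} on every tuple in $\prod_{j\in C}\Lambda_j$, skipping a tuple if one of its queries has no answer.
For the correct sketch one of the tuples gives $x^*$, by Lemma~\ref{lem:correct}.
\end{proof}

\subsection{Buckets and the dependence graph}

We now give a second way to complete a sketch, whose cost does not depend on the lists.

A \emph{cell} is a set of corners of the form $Q=\prod_{i\in[D]}\{a_i,\ldots,a'_i\}$.
An object $q$ \emph{crosses} $Q$ in coordinate $i$ if $a_i<q_i\le a'_i$.
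Otherwise the comparison $q_i\le x_i$ has the same outcome for all $x\in Q$.
The \emph{dependence graph} $\Gamma_Q$ has vertex set $[D]$, and $\{i,i'\}$ is an edge when some object crosses $Q$ in both $i$ and $i'$.

\begin{lemma}\label{lem:cell}
Suppose that every side of $Q$ has at most $\lceil\sqrt n\rceil$ elements and every component of $\Gamma_Q$ has at most three vertices.
Then in time $\Ot(\sqrt n)$ we can find a free corner of maximum value in $Q$, or report that $Q$ has no free corner.
\end{lemma}

\begin{proof}
Only $O(\sqrt n)$ objects cross $Q$, and we compute $\Gamma_Q$ from them.
Let $a$ be the smallest corner of $Q$.
If $a$ is not free, then no corner of $Q$ is, so assume that it is free.

For a component $G$ and a point $y$ of the projection $Q_G$, let $a\langle y\rangle$ be $a$ with its $G$-coordinates replaced by $y$.
On $Q$, the indicator $[q\le x]$ of an object $q$ depends on the coordinates of at most one component.
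Hence a corner $x\in Q$ is free exactly when all the corners $a\langle x_G\rangle$ are free, and
\[ f(x)-f(a)=\sum_G\bigl(f(a\langle x_G\rangle)-f(a)\bigr). \]

So for each component separately we maximize $f(a\langle y\rangle)$ over those $y$ for which $a\langle y\rangle$ is free.
The only red points that restrict $y$ are those that cross $Q$ in $G$ and satisfy $r_i\le a_i$ outside $G$.
There are $O(\sqrt n)$ of them.
Since $f$ is nondecreasing, it suffices to evaluate the maximal choices of $y$, which Proposition~\ref{prop:3d} lists in time $\Ot(\sqrt n)$.
\end{proof}

Call a group \emph{small} if it has two or three elements.
For the current pattern define
\[ c=D-(\text{the number of small groups}). \]

\begin{lemma}\label{lem:buckets}
A sketch can be completed in time $\Ot(n^{(c+1)/2})$.
\end{lemma}

\begin{proof}
Partition $[D]$ into \emph{blocks}: each small group is a block, and each remaining coordinate is a block by itself.
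We process the blocks in a fixed order, and branch over assignments of their coordinates to buckets.

\heading{The buckets}
Let $X$ be the set of objects that cross a bucket chosen for an earlier block.
For each coordinate $i$ of the current block, partition $\{0,\ldots,n\}$ into intervals, called buckets.
A new bucket starts at every multiple of $\lceil\sqrt n\rceil$, and at $q_i$ for every $q\in X$.

A bucket has at most $\lceil\sqrt n\rceil$ elements, so $O(\sqrt n)$ objects cross it.
It follows that $|X|=O(\sqrt n)$ at all times, and that each coordinate has $O(\sqrt n)$ buckets.
No object of $X$ crosses a new bucket.

\heading{The branching}
For a block with one coordinate we branch over all its buckets.

Now let the block be a small group $G_j$ of size $g$.
Its bucket assignments form a $g$-dimensional grid.
A \emph{diagonal} is a maximal sequence of assignments in which each step moves all $g$ coordinates to their next buckets.
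The grid is partitioned into $O(n^{(g-1)/2})$ diagonals.

Call an assignment \emph{blocked} if there is a red point $r$ such that $r_i\le L_i$ for all $i\notin G_j$, and $r_i$ is at most the first element of the assigned bucket for all $i\in G_j$.
The blocked assignments form a suffix of each diagonal.
We branch only over the \emph{last unblocked} assignment of each diagonal, which we find by binary search in time $\Ot(1)$.

\heading{Correctness}
Consider the correct sketch, and a branch whose earlier buckets contain the corresponding coordinates of $x^*$.
The assignment containing $x^*_{G_j}$ is not blocked, because $L_i\le x^*_i$ outside $G_j$ and $x^*$ is free.
If its diagonal has a next assignment, then the bucket of each $i\in G_j$ in it starts at $x^*_i+1$ or later, and $x^*_i+1\ge r^j_i$.
By Lemma~\ref{lem:correct}, that assignment is blocked by $r^j$.
Hence we do branch on the assignment containing $x^*_{G_j}$, and some leaf of the branching is a cell containing $x^*$.

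In the cell $Q$ of any leaf, each object crosses in at most one block.
So every component of $\Gamma_Q$ lies inside a block.
We apply Lemma~\ref{lem:cell} to each leaf, and in the cell containing $x^*$ this gives an optimal corner.

\heading{Running time}
There are $O(n^{c/2})$ leaves, each solved in time $\Ot(\sqrt n)$.
The work at the inner nodes is within the same bound.
\end{proof}

\subsection{A refined procedure when no group has size three}

Lemma~\ref{lem:buckets} spends $\Ot(\sqrt n)$ time in each cell.
This can be avoided when all small groups are pairs.

\begin{lemma}\label{lem:refined}
If no group has exactly three elements, then a sketch can be completed in time $\Ot(n^{c/2})$.
\end{lemma}

\begin{proof}
For a small group $G_j=\{j,i\}$ and $y\in\{0,\ldots,n\}$ define
\[ \varphi_j(y)=\min\{\,r_j-1\mid r\text{ red},\ r_i\le y,\ r_h\le L_h\text{ for all }h\notin G_j\,\}, \]
where the minimum of the empty set is $n$.
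The function $\varphi_j$ is nonincreasing and can be tabulated in time $\Ot(n)$.
For the correct sketch, Lemmas~\ref{lem:shoot} and~\ref{lem:correct} give $x^*_j=\varphi_j(x^*_i)$.

Substitute $x_j=\varphi_j(x_i)$ in every small group.
This leaves $c\ge k\ge2$ variables.
For an object $q$, the conditions $q_i\le x_i$ and $q_j\le\varphi_j(x_i)$ say that $x_i$ lies in an interval, which we find by binary search.
So the condition $q\le x$ describes a box in the remaining variables.

Give the box of each term the weight of that term.
Give the box of each red point a negative weight whose absolute value exceeds the total weight of the bags.
Then a free corner $x$ has weighted depth $f(x)$, and any other corner has negative depth.
For the correct sketch $x^*$ is among the corners represented, so Proposition~\ref{prop:depth} returns an optimal one.
\end{proof}

\subsection{An algorithm running in time $\Ot(n^{3d/4})$}

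\begin{theorem}\label{thm:main}
For all fixed $d\ge2$ and $b\ge1$, \BB{b} in $\RR^d$ can be solved deterministically in time $\Ot(n^{3d/4})$.
In particular, this holds for \MB.
\end{theorem}

\begin{proof}
Fix a pattern.
Put $c'=c+1$ if some group has size three, and $c'=c$ otherwise.
We claim that
\begin{equation}\label{eq:count}
2k+c'\le 3d.
\end{equation}
A group of size $g$ contributes $3$ to $2k+c$ if $g=2$, contributes $4$ if $g=3$, and contributes $g+2$ if $g\ge4$.
Each contribution is at most $3g/2$, so $2k+c\le 3D/2=3d$.
If some group has size three, the inequality is strict.
Both sides are integers, so then $2k+c+1\le3d$.
This proves~\eqref{eq:count}.

Generate the sketches by Lemma~\ref{lem:few}.
If $M(\sigma)\le n^{c'/2}$, complete $\sigma$ by Lemma~\ref{lem:enum}.
Otherwise use Lemma~\ref{lem:buckets} or Lemma~\ref{lem:refined}, according to whether a group of size three exists.
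Up to a polylogarithmic factor, the completions take time
\[
\sum_\sigma\min\{M(\sigma),n^{c'/2}\}
\;\le\; n^{c'/4}\sum_\sigma\sqrt{M(\sigma)}
\;\le\; n^{(2k+c')/4}
\;\le\; n^{3d/4}.
\]
Generating the sketches takes time $\Ot(n^{k/2})$, where $k\le d$, and the preprocessing takes time $\Ot(n)$.
There are $O(\log^Dn)$ patterns, and the correct one yields an optimal corner.
\end{proof}

\section{Lower bound for bags of size two}

Our reduction stores three vertices of a clique in four faces of the box.
Writing vertices as digits of coordinates is a familiar device~\cite{bdt,gk}.
Here two faces share their leading digit, and their trailing digits are copied to two further faces, where they can be read cheaply.

\begin{theorem}\label{thm:lower}
Let $d=2t$ with $t\ge2$.
Detecting a clique of size $3t$ in an $N$-vertex graph reduces in time $O(N^2)$ to an instance of \BB{2} in $\RR^d$ with $O(N^2)$ points and integer weights of size $O(N^4)$.
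Hence, under the combinatorial $k$-clique hypothesis, no combinatorial algorithm solves this problem in time $O(n^{3d/4-\epsilon})$ for any $\epsilon>0$.
\end{theorem}

\begin{proof}
Let the vertices be $0,\ldots,N-1$, and write $\bar\alpha=N-1-\alpha$.
We put at the origin a one-point bag that is heavier than all other bags together.
No red point will lie at the origin, so every optimal box contains it.

A box containing the origin is described by the distances of its $4t$ faces from the origin.
All our points are integral, so we may round these distances down to integers.
Name them $x_g,x'_g,y_g,y'_g$ for $g\in\mathbb Z_t$, and call these four faces \emph{gadget} $g$.
The two faces on one axis are $y_g$ and $x_{g+1}$, or $y'_g$ and $x'_{g+1}$.
As $t\ge2$, the faces of a gadget lie on four different axes.

Given nonnegative thresholds for some faces on \emph{different} axes, there is a point of $\RR^d$ that lies in the box exactly when all these faces reach their thresholds.
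Its coordinates are the thresholds with the appropriate signs, and $0$ on the other axes.
We specify points in this way.

\heading{The gadgets}
Within a gadget we write thresholds in the order $(x,x',y,y')$.
For all $a\in\{0,\ldots,N\}$ and all vertices $\alpha,\beta$ we create the red points
\[
R_1(a)=(aN,(N-a)N,0,0),
\]
\[
R_2(\alpha,\beta)=(\alpha N+\beta,\ \bar\alpha N,\ N-\beta,\ 0),\qquad
R_3(\alpha,\beta)=(\alpha N,\ \bar\alpha N+\beta,\ 0,\ N-\beta),
\]
and the one-point \emph{heavy} bags
\[
H(\alpha,\beta)=(\alpha N+\beta,\ \bar\alpha N,\ \bar\beta,\ 0),\qquad
H'(\alpha,\beta)=(\alpha N,\ \bar\alpha N+\beta,\ 0,\ \bar\beta).
\]
The gadget \emph{encodes} the vertices $(\alpha,\beta,\gamma)$ if
\[ (x,x',y,y')=(\alpha N+\beta,\ \bar\alpha N+\gamma,\ \bar\beta,\ \bar\gamma). \]

A gadget that encodes a triple contains none of its red points.
Indeed, containing $R_1(a)$ would require $a\le\alpha$ and $a\ge\alpha+1$.
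Containing $R_2(\alpha_0,\beta_0)$ would require $\alpha_0=\alpha$, and then $\beta_0\le\beta$ and $\beta_0\ge\beta+1$.
The case of $R_3$ is the same, with $\gamma$ in place of $\beta$.

Conversely, suppose a box without red points contains $H(\alpha,\beta)$.
The points $R_1(\alpha+1)$ and $R_1(\alpha)$ force $\lfloor x/N\rfloor=\alpha$ and $\lfloor x'/N\rfloor=\bar\alpha$.
The point $R_2(\alpha,\beta)$ forces $y=\bar\beta$.
Moreover $x=\alpha N+\beta$: for $\beta=N-1$ this follows from $\lfloor x/N\rfloor=\alpha$, and otherwise from $R_2(\alpha,\beta+1)$.
In the same way, containing $H'(\alpha,\gamma)$ forces $\lfloor x/N\rfloor=\alpha$, $x'=\bar\alpha N+\gamma$ and $y'=\bar\gamma$.

So a box without red points contains at most two heavy bags of each gadget.
It contains two exactly when the gadget encodes a triple.
Call the box \emph{valid} if all gadgets encode triples.

\heading{The edges}
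A valid box assigns vertices to $3t$ variables.
In each gadget, $\beta$ can be read from $y=\bar\beta$, and $\gamma$ from $y'=\bar\gamma$.
The variable $\alpha$ can be read from either of $\lfloor x/N\rfloor=\alpha$ and $\lfloor x'/N\rfloor=\bar\alpha$.
The condition that a reading is at least $a$ is a threshold on one face.

Any two variables have readings on different axes.
This is clear if both or neither of them is of type $\alpha$.
In the remaining case, the variable of type $\alpha$ has two axes to choose from.

Fix two variables and such readings $\xi,\eta\in\{0,\ldots,N-1\}$.
Let $e(\xi,\eta)\in\{0,1\}$ indicate whether the corresponding vertices are adjacent, and let $e=0$ if an argument is negative.
Put
\[ m(a,a')=e(a,a')-e(a-1,a')-e(a,a'-1)+e(a-1,a'-1). \]
Then $|m(a,a')|\le 2$ and $e(\xi,\eta)=\sum_{a,a'}m(a,a')[\xi\ge a][\eta\ge a']$.
For each nonzero $m=m(a,a')$ we create a \emph{light} bag of weight $|m|$.
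\begin{itemize}
\item If $m>0$, the bag is the single point expressing ``$\xi\ge a$ and $\eta\ge a'$''.
It contributes $m[\xi\ge a][\eta\ge a']$.
\item If $m<0$, the bag has two points, expressing ``$\xi\ge a$'' and ``$\eta\ge a'$''.
It contributes $m[\xi\ge a][\eta\ge a']+|m|[\xi\ge a]+|m|[\eta\ge a']$.
\end{itemize}
Do this for all pairs of variables, and let $T=O(N^2)$ be the total weight of the light bags.
In a valid box they contribute the number of adjacent pairs of variables plus $\sum_vU_v$.
Here $U_v\in[0,T]$ depends only on the vertex assigned to the variable $v$.

\heading{The weights}
Let $W=2T+1$.
In a gadget with variables $u,v,v'$, give $H(\alpha,\beta)$ the weight $W-U_u(\alpha)-U_v(\beta)$, and give $H'(\alpha,\gamma)$ the weight $W-U_{v'}(\gamma)$.
These weights are positive.

Not counting the origin, a valid box has value $2tW$ plus the number of adjacent pairs.
Any other box without red points that contains the origin has value at most $(2t-1)W+T<2tW$.
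So the optimum is $2tW+\binom{3t}2$ exactly when the graph has a clique of size $3t$.
Finally, $n=O(N^2)$ gives $n^{3d/4-\epsilon}=O(N^{3t-2\epsilon})$.
\end{proof}

Bags of size two are needed only for the negative coefficients.
Without them we obtain a weaker bound.

\begin{proposition}
For $d\ge3$, detecting a clique of size $d$ in an $N$-vertex graph reduces in time $O(N^2)$ to \BB{1} in $\RR^d$ with $O(N^2)$ points.
\end{proposition}

\begin{proof}
We modify the previous proof.
Gadget $g\in\mathbb Z_d$ has two faces $(x_g,x'_g)$, and $x_g$ shares an axis with $x'_{g+1}$.
Its red points are $(a,N-a)$ for $0\le a\le N$, and its heavy bags are $(\alpha,\bar\alpha)$.
A box without red points contains the bag $(\alpha,\bar\alpha)$ exactly when $(x_g,x'_g)=(\alpha,\bar\alpha)$.

Name the gadgets of each pair $g,h$ so that $g\ne h+1$, which is possible as $d\ge3$.
Then $x_h$ shares an axis with neither $x_g$ nor $x'_g$.
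Use the readings $\xi=x_g$ and $\eta=x_h$.
For a coefficient $m<0$, take the single point expressing ``$x'_g\ge N-a$ and $x_h\ge a'$'', with weight $|m|$.
In a valid box it contributes $m[\xi\ge a][\eta\ge a']+|m|[\eta\ge a']$.
Positive coefficients and heavy weights are treated as before.
\end{proof}

\section{Lower bound for the star discrepancy}

The \emph{star discrepancy} of a multiset $P$ of $n$ points in $[0,1)^d$ is
\[ \disc(P)=\sup_{x\in[0,1]^d}\left|\frac{|P\cap[0,x)|}{n}-\vol([0,x))\right|,\qquad\text{where } [0,x)=\prod_i[0,x_i). \]
Here the box has only $d$ movable faces, so plain bucketing gives the coefficient $1/2$ of the algorithm in~\cite{dem}.
Section~\ref{sec:alg} gained over plain bucketing because the faces were stopped by forbidden points.
We show that without forbidden points there is no such gain.
The idea is to plant a graph in a point set of very low discrepancy, by exchanging coordinates between nearby points.

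\begin{theorem}\label{thm:star}
Let $d\ge3$ and $K=\binom d2$.
Suppose that $\disc(P)$ can be computed in time $O(n^{\lambda})$, or even approximated from below within a fixed factor smaller than $K/(K-1)$.
Then a clique of size $d$ in an $N$-vertex graph can be detected in time $\Ot(N^{2\lambda}+N^2)$.
Hence, under the combinatorial $k$-clique hypothesis, every combinatorial algorithm has $\lambda\ge d/2$.
\end{theorem}

\begin{proof}
By Halton's theorem~\cite{halton}, in time $\Ot(m)$ one can construct a set $S$ of $m$ points in $[0,1)^d$ such that
\[ \bigl||S\cap B|-m\vol(B)\bigr|\le\Delta=O(\log^dm) \]
for every axis-parallel box $B\subseteq[0,1)^d$.
Take $m=LN^2$ with $L=\lceil\log N\rceil^{d+1}$, so that $\Delta=o(L)$.

\heading{The construction}
Let the vertices be $0,\ldots,N-1$.
Split $[\frac12,1)$ into equal half-open intervals $I_0,\ldots,I_{N-1}$.
For $u\in\{0,1\}$ define an increasing map $\psi_u$ on $[0,1)$ that is affine on each interval $[\frac aN,\frac{a+1}N)$.
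The map $\psi_0$ sends this interval onto the lower half of $I_a$, and $\psi_1$ sends it onto the upper half.

Split $[0,1)^d$ into $2^d$ subcubes of side $\frac12$.
Each will receive $4m$ points, so $n=2^{d+2}m=\Ot(N^2)$.
A subcube is \emph{special} if exactly two coordinates $i<j$ range over $[\frac12,1)$.
Every other subcube receives four copies of $S$, scaled to fit it.

Consider the special subcube of $i<j$.
For $q\in S$ and $u,v\in\{0,1\}$, let $q^{uv}$ have $i$-th coordinate $\psi_u(q_i)$, $j$-th coordinate $\psi_v(q_j)$, and $h$-th coordinate $q_h/2$ for all other $h$.
If the vertices $\lfloor Nq_i\rfloor$ and $\lfloor Nq_j\rfloor$ are not adjacent, insert $q^{00},q^{01},q^{10},q^{11}$.
If they are adjacent, insert two copies of $q^{00}$ and two copies of $q^{11}$.
This defines $P$.

\heading{The graph without edges}
Let $P_0$ be the multiset obtained from the graph without edges, and fix $x\in[0,1]^d$.
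In a special subcube $Z$, for each of the four pairs $u,v$, the set of $q\in[0,1)^d$ with $q^{uv}\in[0,x)$ is a box.
If $q$, $u$ and $v$ are uniformly random, then $q^{uv}$ is uniform in $Z$.
So the four boxes have total volume $2^{d+2}\vol(Z\cap[0,x))$.
Hence the number of points of $P_0$ in $Z\cap[0,x)$ is within $4\Delta$ of $n\vol(Z\cap[0,x))$.
The same bound is immediate for the other subcubes.
Therefore
\begin{equation}\label{eq:base}
\bigl||P_0\cap[0,x)|-n\vol([0,x))\bigr|\le2^{d+2}\Delta .
\end{equation}

\heading{The effect of the edges}
Passing from $P_0$ to $P$ replaces $q^{01},q^{10}$ by $q^{00},q^{11}$ for some points $q$.
One such replacement changes the number of points in $[0,x)$ by
\begin{equation}\label{eq:switch}
[\psi_0(q_i)<x_i\le\psi_1(q_i)]\cdot[\psi_0(q_j)<x_j\le\psi_1(q_j)]\cdot\prod_{h\ne i,j}[q_h/2<x_h].
\end{equation}
Let $a_i$ be the vertex with $x_i\in I_{a_i}$, if there is one.
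The product~\eqref{eq:switch} can be nonzero only if $\lfloor Nq_i\rfloor=a_i$ and $\lfloor Nq_j\rfloor=a_j$.
These two conditions describe a box of volume $N^{-2}$, which contains between $L-\Delta$ and $L+\Delta$ points of $S$.
So the pair $i<j$ adds between $0$ and $L+\Delta$ points to $[0,x)$, and it adds none unless $a_i$ and $a_j$ exist and are adjacent.

If the graph has no clique of size $d$, then for every $x$ at most $K-1$ pairs add points.
By~\eqref{eq:base},
\[ n\disc(P)\le(K-1)(L+\Delta)+2^{d+2}\Delta=(K-1+o(1))L. \]
If $a_1,\ldots,a_d$ is a clique, let $x_i$ be the midpoint of $I_{a_i}$ for every $i$.
Then~\eqref{eq:switch} equals $1$ for every $q$ with $\lfloor Nq_i\rfloor=a_i$ and $\lfloor Nq_j\rfloor=a_j$, so
\[ n\disc(P)\ge K(L-\Delta)-2^{d+2}\Delta=(K-o(1))L. \]
For large $N$ the assumed algorithm distinguishes the two cases.
\end{proof}

\end{document}
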